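\documentclass[reqno,oneside,11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\Spin}{\mathsf{Spin}}

\numberwithin{equation}{section}

\begin{document}

\title[Collineation groups]{On collineation groups of smooth projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

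\begin{abstract}
We prove that a smooth projective plane with a non-compact collineation group is one of the four classical planes. We deduce that the largest dimension of the collineation group of a non-classical smooth plane of dimension $2$, $4$, $8$, $16$ is $1$, $4$, $13$, $36$ respectively.

\vspace{0.35cm}

\noindent{\sc R\'esum\'e.} Un plan projectif lisse dont le groupe des collin\'eations n'est pas compact est classique. Nous en d\'eduisons la dimension maximale de ce groupe pour les plans non classiques.
\end{abstract}

\maketitle

\section{Introduction}

\subsubsection{Smooth projective planes}
A projective plane is a set $P$ of points with a family $\LL$ of subsets, the lines, subject to three axioms. Two distinct points $p,q$ lie on exactly one line $pq$, two distinct lines have exactly one common point, and there are four points no three of which are collinear. The plane is \emph{smooth} if $P$ and $\LL$ are $C^\infty$ manifolds of positive dimension, and joining and intersecting are $C^\infty$ maps. In this case $P$ is compact, of dimension $2l$ with $l\in\{1,2,4,8\}$.

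The \emph{classical} planes are the $\PP^2(\K)$, where $\K$ is the algebra of real numbers, complex numbers, quaternions or octonions. They can be deformed, and non-classical smooth planes exist in the four dimensions \cite{Otte1}.

\subsubsection{The collineation group}
Let $\Aut(P)$ be the group of homeomorphisms of $P$ that send lines to lines, with the topology of uniform convergence. Its elements are called collineations here. For a smooth plane it is a Lie group of diffeomorphisms \cite{Bodi-Kramer,Bodi2}. For the classical planes it is non-compact, of dimension $8$, $16$, $35$, $78$.

\subsubsection{Rigidity of the collineation group}
If the two operations are only required to be continuous, there are many non-classical compact planes with a large non-compact group: Moulton planes, translation planes, Hughes planes, and others. Their study by Salzmann's school is the subject of the treatise \cite{CPP}. One of its main results is that the group of a non-classical compact plane of dimension $2,4,8,16$ has dimension at most $4,8,18,40$, and that these \emph{critical dimensions} are attained. The corresponding questions for smooth planes are the following.

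\begin{problem}\label{problem}
${}$

(a) Is there a non-classical smooth projective plane with $\Aut(P)$ non-compact?

(b) What are the critical dimensions for smooth projective planes?
\end{problem}

Question (b) has been pursued since the 1990s, see \S\ref{large}. Question (a) is its qualitative form.

\subsubsection{Lichnerowicz type theorems}
D'Ambra and Gromov \cite{DG} expect that compact geometric structures with a non-compact automorphism group are rare enough to be listed. The model result is the theorem of Ferrand and Obata \cite{Ferrand,Obata} on conformal groups. For transformations preserving the unparameterized geodesics of a compact Riemannian manifold, the identity component was treated by Matveev \cite{Matveev} and the full group by Zeghib \cite{Zeghib}. Question (a) is of the same kind. However, a smooth plane comes with neither a metric nor a connection, and its lines have dimension $l$.

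\subsection{Results}

\subsubsection{Groups with a prescribed structure}
An \emph{elation} is a collineation fixing every point of a line $W$, its axis, and every line through some point of $W$. One calls $P$ a \emph{translation plane} if, for some $W$, the elations with axis $W$ act transitively on $P\setminus W$. We will use the following result.

\begin{theorem}[Otte \cite{Otte2}]\label{otte}
A smooth projective plane which is a translation plane is isomorphic to a classical plane.
\end{theorem}

B\"odi obtained the same conclusion for smooth Hughes planes \cite{Bodi4}.

\subsubsection{Groups of large dimension}\label{large}
The best upper bounds we know of for question (b) are also due to B\"odi \cite{Bodi3,Bodi4,Bodi5}: a non-classical smooth plane of dimension $2,4,8,16$ satisfies $\dim\Aut(P)\le 2,6,16,38$. In the other direction, Immervoll \cite{Immervoll} constructed non-classical real analytic planes of dimension $2,4,8$ that admit compact groups of dimension $1,4,13$. This leaves a gap in every dimension. Moreover, the results just quoted do not apply to a group of small dimension, for instance to an infinite discrete one.

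\subsubsection{Aim}
We answer both questions.

\begin{theorem}\label{main}
Let $P$ be a smooth projective plane. If $\Aut(P)$ is not compact, then $P$ is isomorphic to the projective plane over the real numbers, the complex numbers, the quaternions or the octonions.
\end{theorem}

Thus a single collineation may force the plane to be classical.

\begin{corollary}\label{cor}
Let $P$ be a non-classical smooth projective plane. Then $\Aut(P)$ preserves a Riemannian metric on $P$, has finitely many components, has no open orbit in $P$, and contains no elation other than the identity.
\end{corollary}

\begin{theorem}\label{critical}
A non-classical smooth projective plane of dimension $2,4,8,16$ satisfies
$$\dim\Aut(P)\le 1,\ 4,\ 13,\ 36$$
respectively. Each of these bounds is attained by a real analytic plane.
\end{theorem}

The upper bounds follow from Theorem \ref{main} and a theorem of Stroppel \cite{Stroppel} on compact groups. In the first three dimensions, Immervoll's planes attain them. We give a construction that works in all four dimensions. In dimension $16$ it yields a non-classical plane with an action of $\Spin(9)$.

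\subsubsection{Philosophy}
The idea that contraction forces flatness comes from Zeghib's paper \cite{Zeghib}, whose argument ours also resembles in outline. There, a projective transformation acts linearly on a finite dimensional space, and therefore acts by a homography on an eigenvalue function. This homography dictates the global dynamics. In the hyperbolic case, a comparison of growth rates then kills the obstruction to flatness.

Here the finite dimensional space is the tangent space at a vertex of a triangle. The opposite side embeds in its Grassmannian, and a determinant takes the place of the eigenvalue. The obstruction to be killed is the non-linear part of the equation of a line.

Two further ingredients are needed. First, we deal with arbitrary sequences of collineations, which need not fix anything. A counting argument supplies triangles that remain non-degenerate, as the Cartan decomposition would in a classical plane. Second, the second order part of the equation of a line may be degenerate at the attracting point, in which case rescaling gives no useful limit. Excluding this is the main step (Proposition \ref{regular}).

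Differentials at fixed points are already a basic tool in B\"odi's work \cite{Bodi1,Bodi2}. The equicontinuity argument of \S\ref{elliptic} is of a standard type in topological geometry, compare \cite{Grund}.

\subsubsection{Organization}
Coordinates and triangles are set up in \S\ref{general}, and the homography in \S\ref{homography}. Sequences of collineations then fall into two classes, studied in \S\ref{elliptic} and \S\ref{hyperbolic}. Theorem \ref{main} and its corollary are proved in \S\ref{proof.main}, and Theorem \ref{critical} in \S\ref{proof.critical}.

\section{Triangles, General considerations}\label{general}

Until \S\ref{proof.main}, $P$ is a fixed smooth projective plane, endowed with an auxiliary Riemannian metric.

\subsubsection{Foundations}
We take the following from \cite[Chapters 4 and 5]{CPP} and \cite{Bodi1,Bodi-Immervoll,Bodi-Kramer,Bodi2}.

\begin{theorem}\label{found}
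The manifolds $P$ and $\LL$ are compact and connected, of dimension $2l$, $l\in\{1,2,4,8\}$. The flag space $\FF=\{(p,L): p\in L\}$ is a closed submanifold of $P\times\LL$, and a smooth fibre bundle over each factor. Lines are submanifolds of $P$ homeomorphic to $\mathbb S^l$, and distinct lines meet transversally. The group $\Aut(P)$ is a Lie group acting smoothly on $P$ and $\LL$.
\end{theorem}

In particular, the projection of one line onto another, from a point lying on neither, is a diffeomorphism. It depends smoothly on the point and on the two lines.

\subsubsection{Coordinates}
A \emph{triangle} is an ordered triple $\Delta=(o,u,v)$ of non-collinear points. Put
$$X=ou\setminus\{u\},\qquad Y=ov\setminus\{v\},\qquad S=uv\setminus\{v\}.$$
We give these manifolds the origins $o$, $o$ and $u$ respectively, all denoted by $0$. A point $z\notin uv$ has an abscissa $x=vz\cap ou$ and an ordinate $y=uz\cap ov$. This identifies $P\setminus uv$ with $X\times Y$. A line not containing $v$ meets $S$ at its \emph{slope} $s$ and meets $Y$ at a point $t$. Its equation is
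$$y=\tau(s,x,t),$$
where $\tau:S\times X\times Y\to Y$ is smooth and
\begin{equation}\label{axes}
\tau(0,x,t)=\tau(s,0,t)=t.
\end{equation}
For $s\ne0$ the map $\tau(s,\cdot,t):X\to Y$ is a diffeomorphism, and so is $\tau(\cdot,x,t):S\to Y$ for $x\neq 0$. We write $s\cdot x=\tau(s,x,0)$.

\subsubsection{First and second derivatives}
Define linear maps
$$M(s)=\partial_x\tau(s,0,0):T_0X\to T_0Y,\qquad N(x)=\partial_s\tau(0,x,0):T_0S\to T_0Y.$$
They are invertible for $s\ne0$ and $x\ne0$. The graph of $M(s)$ in $T_oP=T_0X\oplus T_0Y$ is the tangent space of the line $os$. By transversality, $M(s)-M(s')$ is invertible whenever $s\neq s'$.

In charts centred at the origins, \eqref{axes} and Hadamard's lemma give
\begin{equation}\label{hadamard}
\tau(s,x,t)=t+B_{s,x,t}(s,x),
\end{equation}
where $B_{s,x,t}$ is a bilinear map depending smoothly on $(s,x,t)$. Let
$$B=B_{0,0,0}:T_0S\times T_0X\to T_0Y.$$
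We call $\Delta$ \emph{regular} if $B(b,a)\ne0$ whenever $a\ne0$ and $b\ne0$.

\begin{remark}
A non-degeneracy condition of this kind was studied, under the same name, by McKay \cite{McKay}. It does not follow locally from smoothness. The curves $y=t+s^3x+sx^3$ and the vertical lines make $\R^2$ an affine plane with smooth operations, and there $B=0$. We make no regularity assumption on $P$.
\end{remark}

\subsubsection{Moving triangles}\label{moving}
Over the manifold of triangles, each side forms a smooth bundle in which the two vertices are disjoint sections. We trivialize these bundles near a given $\Delta$ so that the sections become constant. If $\Delta_k\to\Delta$, the sides of $\Delta_k$ are thereby identified with those of $\Delta$, for $k$ large. The map $\tau_k$ of $\Delta_k$ is then defined on $S\times X\times Y$. It converges to $\tau$, with all derivatives, on compact sets. The same holds for its partial inverses in $s$ and in $x$.

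\begin{fact}\label{triangles}
Let $(f_k)$ be a sequence in $\Aut(P)$. After passing to a subsequence, there are triangles $\Delta_k$ such that $\Delta_k$ and $\Delta'_k=f_k(\Delta_k)$ converge to triangles $\Delta$ and $\Delta'$.
\end{fact}

\begin{proof}
Choose five points $p_i$, no three collinear, and five lines $L_j$, no three concurrent. We may assume that $f_k(p_i)\to p'_i$ and $f_k^{-1}(L_j)\to L_j^-$. Among the $25$ pairs $(i,j)$, at most $10$ satisfy $p'_i\in L_j$ and at most $10$ satisfy $p_i\in L_j^-$. Take a pair satisfying neither, and put $o=p_i$, $W'=L_j$ and $W_k=f_k^{-1}(W')$.

Now choose three sequences $u_k^i\in W_k$ with distinct limits, and three distinct points $w^j\in W'$. We may assume that all the $f_k(u_k^i)$ and $f_k^{-1}(w^j)$ converge. Among the $9$ pairs $(i,j)$, at most $3$ satisfy $\lim f_k(u_k^i)=w^j$ and at most $3$ satisfy $\lim u_k^i=\lim f_k^{-1}(w^j)$. For a remaining pair, take $\Delta_k=(o,u_k^i,f_k^{-1}(w^j))$.
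\end{proof}

\subsubsection{Notation}
From now on $(f_k)$, $\Delta=(o,u,v)$ and $\Delta'=(o',u',v')$ are as in this fact, and we pass to subsequences freely. Objects attached to $\Delta'_k$ and $\Delta'$ carry a prime. With the identifications of \S\ref{moving}, $f_k$ induces origin preserving diffeomorphisms
$$\alpha_k:X\to X',\qquad \beta_k:Y\to Y',\qquad \gamma_k:S\to S'.$$
In the coordinates of $\Delta_k$ and $\Delta_k'$ we have $f_k=(\alpha_k,\beta_k)$, and
\begin{equation}\label{isotopy}
\beta_k\bigl(\tau_k(s,x,t)\bigr)=\tau'_k\bigl(\gamma_k(s),\alpha_k(x),\beta_k(t)\bigr).
\end{equation}
We also fix $x_1\in X\setminus\{0\}$ and $s_1\in S\setminus\{0\}$.

\section{Linearization, a Homography}\label{homography}

\subsection{The modulus of a side}
The map $z\mapsto T_o(oz)$ embeds the side $uv$ topologically in the Grassmannian of $l$-planes in $T_oP$. So the action of a collineation on this side is determined by one linear map, its differential at $o$. Define the \emph{modulus} $\lambda:uv\to[0,\infty]$ by
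$$\lambda(s)=|\det M(s)|\quad (s\in S),\qquad \lambda(v)=\infty,$$
where determinants are taken in orthonormal bases.

\begin{fact}\label{modulus}
The modulus is continuous, jointly in the triangle and the point. It takes the values $0$ and $\infty$ exactly at $u$ and $v$. If a collineation $f$ maps one triangle to another, their moduli satisfy
$$\lambda'\circ f=c\,\lambda$$
for a constant $c\in(0,\infty)$.
\end{fact}

\begin{proof}
Continuity away from $v$ is clear. Exchanging $u$ and $v$ replaces $M(s)$ by its inverse and $\lambda$ by $1/\lambda$, which gives continuity at $v$. The differential $D_of$ is a direct sum $A_X\oplus A_Y$, and it maps the graph of $M(s)$ to that of $M'(f(s))$. Hence
$$M'(f(s))=A_Y\,M(s)\,A_X^{-1},$$
and $c=|\det A_Y|/|\det A_X|$.
\end{proof}

Each of the two other sides has a modulus as well, defined from the opposite vertex. We order the vertices so that these moduli vanish at the origins of $X$ and $Y$.

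\subsection{Dynamics on a side}
On each side, $f_k$ thus covers a homography $z\mapsto c_kz$ of $[0,\infty]$. We may assume that the three sequences of constants converge in $[0,\infty]$. We call $(\alpha_k)$, $(\beta_k)$ or $(\gamma_k)$ \emph{contracting} if the corresponding limit is $0$, and \emph{neutral} if it lies in $(0,\infty)$.

By Fact \ref{modulus}, a contracting sequence converges to $0$ uniformly on compact sets. A neutral sequence is tame, in the following sense. A sequence of maps $(\phi_k)$ between pointed manifolds is \emph{tame} if, whenever $z_k\to z$, the sequence $\phi_k(z_k)$ is relatively compact, tends to $0$ if $z=0$, and does not accumulate at $0$ if $z\ne0$.

\subsection{Classification of sequences}

\begin{fact}\label{classification}
After extracting a subsequence and permuting the vertices of all the triangles simultaneously, one of the following holds.
\begin{enumerate}
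\item \emph{Elliptic case:} $(\alpha_k)$, $(\beta_k)$ and $(\gamma_k)$ are neutral.
\item \emph{Hyperbolic case:} $(\beta_k)$ is contracting. Each of $(\alpha_k)$ and $(\gamma_k)$ is contracting or neutral, and at least one of them is contracting.
\end{enumerate}
\end{fact}

\begin{proof}
Take a point $e$ on no side of $\Delta$, and assume that $f_k(e)\to e'$. Project $e$ from each vertex of $\Delta_k$ to the opposite side. These projections converge to points that are not vertices. By Fact \ref{modulus}, the type of each side can therefore be read from the corresponding projection of $f_k(e)$.

If $e'$ lies on no side of $\Delta'$, the three sequences are neutral. If $e'$ lies on a side and is not a vertex, label this side $o'u'$. Then $(\alpha_k)$ is neutral and the two others are contracting. If $e'$ is a vertex, label it $o'$. Then $(\alpha_k)$ and $(\beta_k)$ are contracting. After exchanging $u$ and $v$ if necessary, $(\gamma_k)$ is neutral or contracting.
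\end{proof}

\subsubsection{Data for $f_k^{-1}$}\label{inverse}
The \emph{reverse} of $\Delta=(o,u,v)$ is $\Delta^*=(v,u,o)$. Reversal moves the origin of each side to its other vertex, so it inverts the three moduli. Passing from $f_k$ to $f_k^{-1}$ inverts the three constants. Consequently, if $(f_k)$ is hyperbolic, then so is $(f_k^{-1})$, as a sequence mapping $(\Delta_k')^*$ to $\Delta_k^*$. In this passage the types of $(\alpha_k)$ and $(\gamma_k)$ are exchanged.

\section{Elliptic case}\label{elliptic}

\subsection{A convergence lemma}
We allow a more general target than $\tau'_k$, in order to apply the lemma later to rescaled maps. Let $\hat S,\hat X,\hat Y$ be pointed $l$-manifolds. Let $\hat\tau:\hat S\times\hat X\times\hat Y\to\hat Y$ be a smooth map satisfying \eqref{axes}, such that $\hat\tau(s,\cdot,t)$ is a diffeomorphism for $s\ne0$ and $\hat\tau(\cdot,x,t)$ is injective for $x\ne0$.

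The maps indexed by $k$ below may be partially defined. We only require that each of them is defined, and that \eqref{isotopy2} holds, on any given compact set for $k$ large.

\begin{lemma}\label{convergence}
Let $\hat\tau_k\to\hat\tau$ in the $C^1$ sense on compact sets, with $\hat\tau_k(s,\cdot,t)$ injective on its domain for $s\ne0$. Let $\hat\alpha_k,\hat\beta_k,\hat\gamma_k$ be continuous origin preserving maps from $X,Y,S$ to $\hat X,\hat Y,\hat S$ such that
\begin{equation}\label{isotopy2}
\hat\beta_k\bigl(\tau_k(s,x,t)\bigr)=\hat\tau_k\bigl(\hat\gamma_k(s),\hat\alpha_k(x),\hat\beta_k(t)\bigr).
\end{equation}
Assume that $(\hat\gamma_k)$ is tame and that $\hat\alpha_k(x_1)\to\xi_1\ne0$. Then, along a subsequence, the three sequences converge uniformly on compact sets to continuous maps $\alpha,\beta,\gamma$. The map $\beta$ is injective, and
$$\beta(\tau(s,x,t))=\hat\tau(\gamma(s),\alpha(x),\beta(t)).$$
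\end{lemma}

\begin{proof}
Let $t_k\to t$ and $y_k\to y$ in $Y$. Write $y_k=\tau_k(\sigma_k,x_1,t_k)$. Then $\sigma_k$ converges, and its limit is $0$ exactly when $y=t$. We have
$$\hat\beta_k(y_k)=\hat\tau_k\bigl(\hat\gamma_k(\sigma_k),\hat\alpha_k(x_1),\hat\beta_k(t_k)\bigr).$$
Taking $t_k=0$ and using tameness, we see that $\hat\beta_k(y_k)$ is relatively compact for every convergent $(y_k)$. For general $(t_k)$, the formula then shows that the distance between $\hat\beta_k(y_k)$ and $\hat\beta_k(t_k)$ tends to $0$ if $y=t$, and stays away from $0$ if $y\ne t$. By the Arzel\`a--Ascoli argument, a subsequence of $(\hat\beta_k)$ converges uniformly on compact sets to a continuous injective map $\beta$.

If $\sigma_k\to s$, every accumulation point $\sigma$ of $\hat\gamma_k(\sigma_k)$ solves $\hat\tau(\sigma,\xi_1,0)=\beta(s\cdot x_1)$. This equation has at most one solution, so $\hat\gamma_k(\sigma_k)$ converges to a point $\gamma(s)$ depending only on $s$. It follows that $\gamma$ is continuous and that the convergence is uniform on compact sets. By tameness, $\gamma(s_1)\ne0$.

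Finally, let $z_k\to x$ in $X$. The point $\hat\alpha_k(z_k)$ is the unique solution $\xi$ of
$$\hat\tau_k(\hat\gamma_k(s_1),\xi,0)=\hat\beta_k(\tau_k(s_1,z_k,0)).$$
Since $\hat\tau(\gamma(s_1),\cdot,0)$ is a diffeomorphism, the limit equation has a unique solution $\alpha(x)$. By the inverse function theorem, $\hat\alpha_k(z_k)\to\alpha(x)$. The last assertion is the limit of \eqref{isotopy2}.
\end{proof}

\subsection{Compactness}

\begin{proposition}\label{compact}
In the elliptic case, $(f_k)$ has a subsequence converging in $\Aut(P)$.
\end{proposition}

\begin{proof}
As $(\alpha_k)$ and $(\gamma_k)$ are tame, Lemma \ref{convergence} applies to \eqref{isotopy} along a subsequence. So $f_k$ converges uniformly on compact subsets of $P\setminus uv$. The elliptic case is invariant under permutations of the vertices, and the complements of the three sides cover $P$. Hence a subsequence converges uniformly on $P$. The same argument applies to $(f_k^{-1})$. The limit is therefore a homeomorphism, and it preserves collinearity in both directions, since collinearity is a closed condition.
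\end{proof}

\section{Hyperbolic case}\label{hyperbolic}

In this section $(f_k)$ is hyperbolic, and we prove that $P$ is a translation plane. This will be done by rescaling $\tau'_k$ at the origin. For the limit to be non-degenerate, we need the following.

\begin{proposition}\label{regular}
The triangles $\Delta^*$ and $\Delta'$ are regular.
\end{proposition}

To prove it, we extract from the dynamics a function $h$ on $Y$ which each map $\tau(s,x,\cdot)$ shifts by a constant. Transversality bounds the growth of $h$ near $v$. If $\Delta^*$ were not regular, one of these maps would move some points near $v$ so slowly that $h$ would exceed this bound.

Throughout, $D\subset Y$ is a closed coordinate ball centred at $0$.

\subsection{An additive function}

\begin{fact}\label{additive}
There is a continuous map $h:Y\to\R^l$, not identically zero, with $h(0)=0$ and
\begin{equation}\label{h}
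h(\tau(s,x,t))=h(s\cdot x)+h(t)\qquad\text{for all } s,x,t.
\end{equation}
\end{fact}

\begin{proof}
Use a chart of $Y'$ centred at $0$. Since $(\beta_k)$ is contracting,
$$h_k=\frac{\beta_k}{\max_D|\beta_k|}$$
is defined on any given compact set for $k$ large. Let $s$ and $x$ range over compact sets. Then $\gamma_k(s)$ and $\alpha_k(x)$ stay in compact sets, and one of them tends uniformly to $0$. By \eqref{axes}, $\partial_t\tau'_k(\gamma_k(s),\alpha_k(x),\cdot)$ tends uniformly to the identity near $0$. With \eqref{isotopy}, this gives
\begin{equation}\label{almost}
\bigl|h_k(\tau_k(s,x,t))-h_k(\tau_k(s,x,0))-h_k(t)\bigr|\le o(1)\,|h_k(t)|,
\end{equation}
uniformly for $(s,x,t)$ in a compact set.

Fix an integer $m\geq1$. There is a compact neighbourhood $U$ of $0$ in $S$ with the following property: for $s\in U$ and $k$ large, the points $t_0=0$, $t_{j+1}=\tau_k(s,x_1,t_j)$ lie in $D$ up to $t_m$. Summing \eqref{almost} over these points gives $h_k(t_m)=m\,h_k(t_1)+o(1)$. Hence
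$$|h_k(\tau_k(s,x_1,0))|\le 1/m+o(1)\qquad (s\in U).$$
Given a compact subset of $Y$, there is $r>0$ such that, for $k$ large, any two of its points $t,y$ at distance less than $r$ satisfy $y=\tau_k(s,x_1,t)$ with $s\in U$. For such points, \eqref{almost} yields
$$|h_k(y)-h_k(t)|\le 1/m+o(1)\,(1+|h_k(t)|).$$
As $Y$ is connected and $h_k(0)=0$, the case $m=1$ shows that the $h_k$ are uniformly bounded on each compact set. As $m$ is arbitrary, a subsequence converges uniformly on compact sets to a continuous map $h$. We have $\max_D|h|=1$, and \eqref{h} is the limit of \eqref{almost}.
\end{proof}

\subsection{Growth near the repelling vertex}
Fix charts of the lines $ov$ and $uv$ centred at $v$. We denote points near $v$ on these lines, and also their coordinates, by $\theta$ and $\zeta$ respectively.

\begin{fact}\label{growth}
There is a constant $C_0$ such that $|h(\theta)|\le C_0/|\theta|$ for all $\theta\in Y$ near $v$.
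\end{fact}

\begin{proof}
For $\zeta\in uv\setminus\{u\}$, $x\in X$ and $y\in Y$, let $\chi(\zeta,x,y)\in X$ be the abscissa of the point of ordinate $y$ on the line joining $\zeta$ to $x$. The map $\chi$ is smooth, and
$$\chi(v,x,y)=x,\qquad \chi(\zeta,x,0)=x.$$
For $y\ne0$, the map $\chi(\cdot,x,y)$ is a composition of two central projections, so its differential at $v$ is invertible. Fix a smooth path from $0$ to $x_1$ in $X$, and let $d$ be the Riemannian distance of $X$. By compactness there is $c>0$ such that
$$d(\chi(\zeta,x,y),x)\ge c|\zeta|$$
for $x$ on the path, $y\in\partial D$ and $\zeta$ near $v$.

For $\zeta\ne v$, the map $\chi(\zeta,x,\cdot):Y\to X$ is a homeomorphism. The open ball of radius $c|\zeta|$ about $x$ is connected, meets $\chi(\zeta,x,D)$ and avoids its boundary. It is therefore contained in $\chi(\zeta,x,D)$. In other words, if $d(x,\tilde x)<c|\zeta|$, there is $t$ with $\tau(\zeta,x,t)=0$ and $\tau(\zeta,\tilde x,t)\in D$. By \eqref{h},
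$$|h(\zeta\cdot\tilde x)-h(\zeta\cdot x)|\le\max_D|h|.$$
Cutting the path into $O(1/|\zeta|)$ such steps, we get $|h(\zeta\cdot x_1)|=O(1/|\zeta|)$. Finally, $\zeta\mapsto\zeta\cdot x_1$ is the projection from $o$ onto $vx_1$, followed by the projection from $u$ onto $ov$. So it extends to a diffeomorphism $uv\to ov$ fixing $v$, and the claim follows.
\end{proof}

\subsection{Expansion at the repelling vertex}
Let $\tau^*,M^*,N^*,B^*$ be the objects attached to $\Delta^*=(v,u,o)$. For this triangle, abscissae lie in $uv\setminus\{u\}$, ordinates in $ov\setminus\{o\}$ and slopes in $ou\setminus\{o\}$. The origins are $v$, $v$ and $u$. The ordinate of a point is the same for $\Delta$ and $\Delta^*$, when both are defined.

Let $\dot X,\dot Y,\dot S$ be the three sides of $\Delta$ with their vertices removed. For $s\in\dot S$ and $x\in\dot X$ we have
\begin{equation}\label{star}
\tau^*(x,s,0)=s\cdot x,
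\end{equation}
because both terms are the ordinate of $vx\cap os$. The linear maps
$$M^*(x):T_v(uv)\to T_v(ov),\qquad N^*(s):T_u(ou)\to T_v(ov)$$
are invertible.

\begin{fact}\label{expansion}
Let $s\in\dot S$ and $x\in\dot X$. The map $\pi=\tau(s,x,\cdot)$ extends smoothly to $v$, and
$$\pi(\theta)=\theta-B^*\bigl(N^*(s)^{-1}\theta,\,M^*(x)^{-1}\theta\bigr)+O(|\theta|^3).$$
\end{fact}

\begin{proof}
By definition, $\pi(\theta)$ is the ordinate of the point $z(\theta)$ where the line joining $s$ to $\theta$ meets $vx$. This point depends smoothly on $\theta$ near $v$, and $z(v)=v$. We work in the coordinates of $\Delta^*$. Let $\xi(\theta)$ be the slope of the line joining $s$ to $\theta$, and $\zeta(\theta)$ the abscissa of $z(\theta)$. Both are smooth and vanish at $\theta=0$. The incidences read
$$\tau^*(\xi,s,\theta)=0,\qquad \pi(\theta)=\tau^*(\xi,\zeta,\theta)=\tau^*(x,\zeta,0).$$
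The first equation gives $\xi=-N^*(s)^{-1}\theta+O(|\theta|^2)$. By \eqref{hadamard},
$$\pi(\theta)=\theta+B^*(\xi,\zeta)+O(|\theta|^3).$$
In particular $\tau^*(x,\zeta,0)=\theta+O(|\theta|^2)$, whence $\zeta=M^*(x)^{-1}\theta+O(|\theta|^2)$. Substituting for $\xi$ and $\zeta$ gives the formula.
\end{proof}

\subsection{A degree argument}

\begin{fact}\label{degree}
Let $a\in T_v(uv)$ and $b\in T_u(ou)$ be non-zero, and let $y\in\dot Y$. There exist $s\in\dot S$ and $x\in\dot X$ such that $s\cdot x=y$ and the vectors $M^*(x)a$ and $N^*(s)b$ are proportional over $\R$.
\end{fact}

\begin{proof}
This is clear for $l=1$, so let $l\ge2$. Each of $\dot X,\dot Y,\dot S$ is homeomorphic to $\mathbb S^{l-1}\times\R$, and is connected. Choose a sphere $\Sigma\subset\dot X$ representing a generator of $H_{l-1}(\dot X;\Z)$. Define $j:\dot X\to\dot S$ by $j(x)\cdot x=y$. Let $c_1,c_2\in H_{l-1}(\dot Y;\Z)\cong\Z$ be the classes of the two maps
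$$x\mapsto s_1\cdot x,\qquad x\mapsto j(x)\cdot x_1\qquad (x\in\Sigma).$$
The first map extends to a homeomorphism $\dot X\to\dot Y$, so $c_1$ is a generator. Since $H_{l-1}(\dot S\times\dot X)=H_{l-1}(\dot S)\oplus H_{l-1}(\dot X)$, the class of the constant map $x\mapsto j(x)\cdot x$ is $c_1+c_2$. Thus $c_2=-c_1\ne c_1$.

Now consider the maps $\Phi_1,\Phi_2:\Sigma\to T_v(ov)\setminus\{0\}$ given by
$$\Phi_1(x)=M^*(x)a,\qquad \Phi_2(x)=N^*(j(x))b.$$
Let $\iota$ be a diffeomorphism of $T_v(ov)$ onto a neighbourhood of $v$ in $ov\setminus\{o\}$, with $\iota(0)=v$ and $D_0\iota$ the identity. Let $s_\varepsilon$ be a curve in $uv$ starting at $v$ with velocity $a$, and $x_\varepsilon$ a curve in $ou$ starting at $u$ with velocity $b$. By \eqref{star}, uniformly on $\Sigma$,
$$\iota^{-1}(s_\varepsilon\cdot x)=\varepsilon\Phi_1(x)+O(\varepsilon^2),\qquad \iota^{-1}(j(x)\cdot x_\varepsilon)=\varepsilon\Phi_2(x)+O(\varepsilon^2).$$
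Fix a small $\varepsilon>0$, and join $s_\varepsilon$ to $s_1$ in $\dot S$ and $x_\varepsilon$ to $x_1$ in $\dot X$. We see that $\iota\circ\Phi_i$ has class $c_i$. Hence $\Phi_1$ and $\Phi_2$ are not homotopic. So for some $x\in\Sigma$ the segment from $\Phi_1(x)$ to $\Phi_2(x)$ contains $0$. Take this $x$, and $s=j(x)$.
\end{proof}

\subsection{Two growth rates: proof of Proposition \ref{regular}}
Suppose that $B^*(b,a)=0$ with $a,b\ne0$. Choose $y$ with $h(y)\ne0$, and then $s,x$ as in Fact \ref{degree}. Put $w=M^*(x)a\ne0$. By Fact \ref{expansion}, the map $\pi=\tau(s,x,\cdot)$ satisfies
$$\pi(\theta)=\theta+Q(\theta)+O(|\theta|^3),\qquad Q(w)=0,$$
where $Q$ is homogeneous quadratic.

For small $\varepsilon>0$, write $\pi^n(\varepsilon w)=\varepsilon(w+d_n)$, so that $d_0=0$. As long as $|d_n|\le|w|/2$, we have $d_{n+1}=d_n+\varepsilon Q(w+d_n)+O(\varepsilon^2)$. Hence
$$|d_{n+1}|\le(1+C\varepsilon)|d_n|+C\varepsilon^2,$$
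with $C$ independent of $n$ and $\varepsilon$. Fix $\Lambda>0$. If $\varepsilon$ is small enough, induction gives
$$|d_n|\le\varepsilon\bigl((1+C\varepsilon)^n-1\bigr)\le\varepsilon e^{C\Lambda}\le|w|/2\qquad\text{for all } n\le\Lambda/\varepsilon.$$
For these $n$, Fact \ref{growth} yields
$$|h(\pi^n(\varepsilon w))-h(\varepsilon w)|\le\frac{3C_0}{\varepsilon|w|}.$$
On the other hand, by \eqref{h} the left hand side equals $n\,|h(y)|$. Take $n=\lfloor\Lambda/\varepsilon\rfloor$ and let $\varepsilon\to0$. We get $\Lambda|h(y)|\le3C_0/|w|$ for every $\Lambda$, a contradiction.

So $\Delta^*$ is regular. By \S\ref{inverse}, this result also applies to $(f_k^{-1})$, whose source triangles converge to $(\Delta')^*$. It shows that $\Delta'$ is regular. \hfill$\Box$

\subsection{Vanishing of the non-linear terms}

\begin{proposition}\label{translation}
In the hyperbolic case, $P$ is a translation plane.
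\end{proposition}

\begin{proof}
Replacing $(f_k)$ by $(f_k^{-1})$ if necessary, we may assume that $(\alpha_k)$ is contracting (\S\ref{inverse}). Use charts of $X'$ and $Y'$ centred at the origins, and take $\hat X=\hat Y=\R^l$. Put $\varepsilon_k=|\alpha_k(x_1)|\to0$ and $\hat\alpha_k=\alpha_k/\varepsilon_k$. Along a subsequence, $\hat\alpha_k(x_1)$ converges to a unit vector.

\medskip
\noindent{\it Case where $(\gamma_k)$ is neutral.}
Take $\hat S=S'$, $\hat\gamma_k=\gamma_k$, $\hat\beta_k=\beta_k/\varepsilon_k$ and
$$\hat\tau_k(s,x,t)=\varepsilon_k^{-1}\,\tau'_k(s,\varepsilon_kx,\varepsilon_kt).$$
By \eqref{axes}, these maps converge smoothly on compact sets to
$$\hat\tau(s,x,t)=t+M'(s)x.$$
Since $M'(s)-M'(\tilde s)$ is invertible for $s\ne\tilde s$, the hypotheses of Lemma \ref{convergence} hold.

\medskip
\noindent{\it Case where $(\gamma_k)$ is contracting.}
Use also a chart of $S'$ centred at $0$, and put $\delta_k=|\gamma_k(s_1)|\to0$. Take $\hat S=\R^l$, $\hat\gamma_k=\gamma_k/\delta_k$, $\hat\beta_k=\beta_k/(\varepsilon_k\delta_k)$ and
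$$\hat\tau_k(s,x,t)=(\varepsilon_k\delta_k)^{-1}\,\tau'_k(\delta_ks,\varepsilon_kx,\varepsilon_k\delta_kt).$$
By \eqref{hadamard}, whatever the relative sizes of $\varepsilon_k$ and $\delta_k$, these maps converge smoothly on compact sets to
$$\hat\tau(s,x,t)=t+B'(s,x).$$
By Proposition \ref{regular}, $B'$ has no zero divisors, so $\hat\tau$ is as required in Lemma \ref{convergence}.

It remains to check that $(\hat\gamma_k)$ is tame. We have $M'_k(s)=B'_k(s,\cdot)+O(|s|^2)$, with $B'_k\to B'$. So the modulus $\lambda'_k(s)$ is comparable to $|s|^l$ near $0$, uniformly for $k$ large. By Fact \ref{modulus}, on compact subsets of $S$ the quantity $|\hat\gamma_k(s)|^l$ is uniformly comparable to
$$\frac{\lambda'_k(\gamma_k(s))}{\lambda'_k(\gamma_k(s_1))}=\frac{\lambda_k(s)}{\lambda_k(s_1)}.$$
This proves tameness.

\medskip
\noindent{\it Conclusion.}
In both cases, Lemma \ref{convergence} provides continuous maps $\alpha:X\to\R^l$ and $\beta:Y\to\R^l$, with $\beta$ injective and $\beta(0)=0$, such that
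\begin{equation}\label{linear}
\beta(\tau(s,x,t))=\beta(t)+A(s)\,\alpha(x).
\end{equation}
Here $A(s)$ is the linear map $M'(\gamma(s))$ or $B'(\gamma(s),\cdot)$, and it is invertible for $s\neq0$.

In particular $\beta(\tau(s,x,t))=\beta(t)+\beta(s\cdot x)$, so $\beta(Y)$ is closed under addition. By invariance of domain it is a neighbourhood of $0$. Hence $\beta$ is bijective, and so is $\alpha$, because $\alpha(x)=A(s_1)^{-1}\beta(s_1\cdot x)$.

Thus $(\alpha,\beta)$ identifies $P\setminus uv$ with $\R^l\times\R^l$. The lines through $v$ other than $uv$ become the translates of $\{0\}\times\R^l$. By \eqref{linear}, the lines of slope $s$ become the translates of the graph of $A(s)$. Every translation of $\R^l\times\R^l$ therefore extends to an elation with axis $uv$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof.main}

If $\Aut(P)$ is not compact, it contains a sequence with no convergent subsequence. By Facts \ref{triangles} and \ref{classification}, some subsequence is elliptic or hyperbolic. Proposition \ref{compact} excludes the first case. By Proposition \ref{translation}, $P$ is a translation plane, and by Theorem \ref{otte} it is classical. \hfill$\Box$

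\subsection*{Proof of Corollary \ref{cor}}
The group $\Aut(P)$ is a compact Lie group acting smoothly. So it has finitely many components and preserves a Riemannian metric. An open orbit would also be closed, hence equal to $P$. But a compact connected projective plane whose group is transitive on points is classical, by a theorem of L\"owen \cite{Lowen}.

Let $f$ be an elation with axis $W$, fixing all lines through $v\in W$, and let $p\in W\setminus\{v\}$. The differential $D_pf$ is the identity on $T_pW$. Near $p$, the map $z\mapsto vz$ is an $f$-invariant submersion to the manifold of lines through $v$, with fibre $W$ through $p$. So $D_pf$ also induces the identity on $T_pP/T_pW$. Being unipotent and orthogonal, $D_pf$ is the identity, and so is the isometry $f$. \hfill$\Box$

\section{The critical dimensions: Proof of Theorem \ref{critical}}\label{proof.critical}

Let $E$ be the elliptic motion group of $\PP^2(\K)$, that is, the identity component of the isometry group of its standard metric. It has dimension $3,8,21,52$. The stabilizer $H\subset E$ of a point has dimension $1,4,13,36$. In the octonion case, $H=\Spin(9)$.

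\subsection{The upper bound}

\begin{theorem}[Stroppel \cite{Stroppel}]
Let $G$ be a compact connected group of collineations of a compact connected projective plane having the same dimension as $\PP^2(\K)$. Then either $\dim G\le\dim H$, or the plane is classical and $G$ is the group $E$ with its usual action.
\end{theorem}

If $P$ is smooth and non-classical, Theorem \ref{main} allows us to apply this to the identity component of $\Aut(P)$. This gives $\dim\Aut(P)\le\dim H$.

\subsection{Deformations of a classical plane}
Smooth planes can be constructed through their flag spaces, as in \cite{Bodi-Immervoll,Immervoll}. The following stability statement is in this spirit (see also \cite{McKay}), and we include a proof.

\begin{lemma}\label{stable}
Let $P=\PP^2(\K)$, and let $\FF_\varepsilon\subset P\times\LL$ be the image of $\FF$ under a smooth family of diffeomorphisms equal to the identity at $\varepsilon=0$. For $|\varepsilon|$ small, $\FF_\varepsilon$ is the flag space of a smooth projective plane. This plane is real analytic if $\FF_\varepsilon$ is.
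\end{lemma}

\begin{proof}
For $|\varepsilon|$ small, $\FF_\varepsilon\to\LL$ is a submersion. By Ehresmann's theorem, these bundles can be identified with $\FF\to\LL$, smoothly in $\varepsilon$. The new lines are thus the images of the old ones under a smooth family of maps $i_\varepsilon:\FF\to P$, each of which embeds every fibre.

Let $Z$ be the oriented real blow-up of $\{(p,q,L):p,q\in L\}$ along $\{p=q\}$, and $Z'$ that of $P\times P$ along the diagonal. Both are compact manifolds with boundary. The maps
$$(p,q,L)\mapsto\bigl(i_\varepsilon(p,L),i_\varepsilon(q,L)\bigr)$$
lift to a smooth family of maps $J_\varepsilon:Z\to Z'$ sending boundary to boundary.

The map $J_0$ is a diffeomorphism. In the interior this is the smoothness of joining. Near the boundary, write $q=\exp_p(rw)$ with $w$ a unit vector and $r\ge0$. Classical lines are totally geodesic, so $pq$ is the unique line tangent to $w$ at $p$, and this line depends smoothly on $(p,w)$.

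Diffeomorphisms form a $C^1$-open set among maps preserving the boundary. Hence $J_\varepsilon$ is a diffeomorphism for $|\varepsilon|$ small. This means that two distinct points lie on exactly one new line, which depends smoothly on them. The classical plane is self-dual, so the same argument applies to intersections. Since the new lines are spheres of positive dimension, the plane is non-degenerate. Analyticity follows from the analytic inverse function theorem.
\end{proof}

\subsection{Examples}
Take the point fixed by $H$ as the origin of the affine plane $\K^2$, and its polar line as the line at infinity. Then $H$ acts on $\K^2$ by $\R$-linear isometries. It commutes with the homotheties $\varphi_t(p)=e^tp$, which extend to a real analytic flow on $P$. Put
$$A(p)=\frac1{1+|p|^2},\qquad C(L)=\frac{d^2}{1+d^2},$$
where $d$ is the Euclidean distance from the origin to $L$. We set $A=0$ on the line at infinity, and $C=1$ for that line. The function $A$ is the squared cosine of the elliptic distance to the origin, and $C(L)$ is the value of $A$ at the pole of $L$. So both are real analytic and $H$-invariant.

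For $|\varepsilon|$ small,
$$(p,L)\mapsto\bigl(\varphi_{\varepsilon A(p)C(L)}(p),L\bigr)$$
is an $H$-equivariant analytic diffeomorphism of $P\times\LL$. By Lemma \ref{stable}, the image of $\FF$ defines a real analytic plane $P_\varepsilon(\K)$. Its collineation group contains $H$. The next fact therefore completes the proof of Theorem \ref{critical}.

\begin{fact}
For small $\varepsilon\ne0$, the plane $P_\varepsilon(\K)$ is not classical.
\end{fact}

\begin{proof}
The flow $\varphi_t$ preserves $\PP^2(\R)\subset\PP^2(\K)$, so $P_\varepsilon(\R)$ is a closed subplane of $P_\varepsilon(\K)$. A closed two-dimensional subplane of a classical plane is coordinatized by $\R$. It thus suffices to treat $\K=\R$.

Suppose that $\Psi:P_\varepsilon(\R)\to\PP^2(\R)$ is a continuous isomorphism. Circle subgroups of $\PGL_3(\R)$ are conjugate, and a reflection inverts the rotation group. So we may assume that $\Psi$ commutes with the rotations of $\R^2$. It then preserves the origin and the line at infinity, which are the only point and the only line fixed by all rotations. The lines through the origin are not deformed. After composing with a rotation, $\Psi$ therefore has the form
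$$(r,\vartheta)\mapsto(R(r),\vartheta)$$
in polar coordinates, with $R$ injective.

For $d>0$, the deformation of the line $r\cos\vartheta=d$ is the curve
\begin{equation}\label{curve}
r=\rho\,\exp\Bigl(\frac{\varepsilon\,d^2}{(1+d^2)(1+\rho^2)}\Bigr),\qquad \rho=\frac d{\cos\vartheta},\qquad |\vartheta|<\frac\pi2.
\end{equation}
Its image under $\Psi$ is a straight line with the same range of polar angles. So $R(r)=\kappa\rho$ along this curve, for a constant $\kappa$. As $\rho\to\infty$ we have $r/\rho\to1$. Hence $\kappa=\lim_{r\to\infty}R(r)/r$, which does not depend on $d$.

It follows that $r=R^{-1}(\kappa\rho)$ is a function of $\rho$ alone. But for fixed $\rho$, the parameter $d$ ranges over $(0,\rho]$, and the value of $r$ in \eqref{curve} is strictly monotone in $d$. This is a contradiction.
\end{proof}

\end{document}
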